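# A short proof that surface bundles with monodromy in the Johnson kernel fiber uniquely

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salter's theorem says that a surface bundle over a surface with monodromy in the Johnson kernel has only one fibering, unless it is a product. We give a short proof by comparing Euler classes. A second fibering forces two Euler classes to be proportional, with some ratio $r$. A standard inequality for symplectic canonical classes gives $|r+1/r|\le 2$. Hence $r=\pm1$, and the theorem follows.

## 1. Introduction

A *fibering* of a closed 4-manifold $E$ is a smooth oriented bundle $p\colon E\to B$ whose base $B$ and fiber $F$ are closed connected oriented surfaces of genus at least 2. As in [J, S], two fiberings are *distinct* if their fiber subgroups in $\pi_1E$ differ. The *Johnson kernel* $\mathcal K_g\le \operatorname{Mod}(F)$ is generated by the Dehn twists about separating curves. It lies in the Torelli group, the subgroup acting trivially on $H_1(F;\mathbb Z)$.

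**Theorem** (Salter [S, Theorem 1.1]). *Let $p\colon E\to B$ be a fibering with monodromy in $\mathcal K_g$. If $q\colon E\to B'$ is a distinct fibering, then $p$ is a trivial bundle and $E$ is diffeomorphic to $B\times B'$.*

**Previous work.** F. E. A. Johnson [J] proved that $E$ has only finitely many fiberings. Salter [S2] constructed examples with arbitrarily many, and showed that the theorem fails for the Torelli group.

The only earlier proof of the theorem that I know is the one in [S]. It constructs 3-dimensional submanifolds of $E$ and uses them to compute the integral intersection ring. It then locates the class of the second fiber and finishes with a transfer argument for multisections. That last step relies on an existence theorem for multisections, attributed to Hamenstädt and cited from a lecture.

**What is new.** The new idea is to apply an inequality between the Euler classes of two fiberings (Proposition 4). With it, the only cohomological information needed is one linear relation over $\mathbb R$, together with the signature (Proposition 2). The submanifold construction, the integral intersection ring, the primitivity of the fiber class, the multisections and the transfer all disappear. No result of [S] is used.

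The inequality rests on Taubes's theorems and the adjunction inequality. These results are deep, but they are published general facts about 4-manifolds, and they take the place of the multisection theorem. If one grants that theorem, as [S] does, the Milnor–Wood inequality can be used instead (§6.1). The proof also avoids two auxiliary assertions of [S] that are false in the generality stated there (§6.2).

**Notation.** Let $F'$ be the fiber of $q$. Put $G=\pi_1E$, $N=\pi_1F$ and $N'=\pi_1F'$. Orient $B'$ so that $p$ and $q$ induce the same orientation on $E$. Cohomology has real coefficients, juxtaposition denotes cup product, and $H^4(E)$ is identified with $\mathbb R$. Consider the Euler classes
$$e=e(\ker dp),\qquad f=p^*e(TB),\qquad e'=e(\ker dq),\qquad f'=q^*e(TB').$$
Write $\chi=\chi(E)=\chi(F)\chi(B)>0$. Then
$$f^2=f'^2=0,\qquad ef=e'f'=\chi,\qquad e^2=3\sigma(E).\tag{1}$$
The last equation is the signature theorem, since $p_1(TE)=e^2+f^2$.

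## 2. Results used

We use three classical facts about closed oriented surfaces of genus at least 2.

**(A)** In a surface group, a nontrivial finitely generated normal subgroup has finite index [G], and a subgroup of finite index has trivial centralizer.

**(B)** The Torelli group is torsion-free, $\operatorname{Mod}(F)$ embeds in $\operatorname{Out}(\pi_1F)$, and an $F$-bundle with trivial monodromy is trivial [FM].

**(C)** (Kneser, Edmonds.) If $\psi\colon F\to B'$ has degree $d\ne0$, then $|d\,\chi(B')|\le|\chi(F)|$. If equality holds, $\psi$ is injective on $\pi_1$. Indeed, $\psi$ is homotopic to a pinch followed by a branched covering [E]. By Riemann–Hurwitz, equality leaves no room for pinched handles or branch points.

We also use three facts about symplectic 4-manifolds. The canonical class is $K=-c_1$. In (E) and (F), $X$ is a closed symplectic 4-manifold with $b_2^+>1$ and canonical class $K$.

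**(D)** (Thurston [Th].) The total space of a fibering has a symplectic form that induces the orientation given by fiber and base, and has $c_1=e+f$.

**(E)** (Taubes [T2].) $K$ is Poincaré dual to an embedded symplectic surface, possibly disconnected or empty.

**(F)** Every closed connected oriented embedded surface $\Sigma\subset X$ of positive genus with $\Sigma^2\ge0$ satisfies
$$|K\cdot\Sigma|+\Sigma^2\le-\chi(\Sigma).$$
This is the adjunction inequality [KM, MST], which applies because $K$ is a Seiberg–Witten basic class [T1].

Finally, we recall F. E. A. Johnson's observation that, for distinct fiberings,
$$q_*N\text{ has finite index in }\pi_1B',\quad\text{so }NN'\text{ has finite index in }G.\tag{2}$$
By (A), it suffices to show that $q_*N\neq1$. Otherwise $N\subsetneq N'$. Then $p_*N'$ is a nontrivial finitely generated normal subgroup of $\pi_1B$ with infinite quotient $\pi_1B'$, contradicting (A).

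## 3. Two Euler classes are proportional

The following lemma is a form of D. Johnson's description of his homomorphism by triple cup products [Jo]. We prove it directly.

**Lemma 1.** *Let $M$ be the mapping torus of $\phi\in\mathcal K_g$, with vertical Euler class $e$. If $u,v,w\in H^1(M)$ satisfy $eu=ev=ew=0$, then $uvw=0$.*

*Proof.* Call a degree-one class on a mapping torus *normalized* if its product with $e$ is zero. Adding the generator of $H^1(S^1)$ changes this product by $\chi(F)\neq0$. So a normalized class is determined by its restriction to $F$.

Suppose first that $\phi$ is a separating twist or the inverse of one. Choose a standard system of $2g$ simple closed curves $\alpha_j$ that form a basis of $H_1(F)$ and avoid the support of the twist. The vertical tangent bundle is trivial on each torus $\alpha_j\times S^1\subset M$, because the tangent vector to $\alpha_j$ is a nowhere vanishing section. Thus the Poincaré duals of these tori are normalized. They restrict to a basis of $H^1(F)$, so they span the normalized classes. No three distinct tori have a common point, so all triple products vanish.

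In general, $\phi$ is a product of $n$ such maps, with mapping tori $M_1,\dots,M_n$. There is an $F$-bundle $Y$ over a sphere with $n+1$ holes such that $\partial Y=M-\sum M_i$. The monodromy acts trivially on $H^1(F)$ and the base retracts to a graph, so $u|_F,v|_F,w|_F$ extend to $Y$. By adding classes from the base, we make the extensions normalized on every $M_i$. By Stokes' theorem they are also normalized on $M$, so there they equal $u,v,w$. Their triple product vanishes on every $M_i$, and hence on $M$, again by Stokes' theorem. ∎

The next proposition is a real-coefficient counterpart of Salter's computation of the second fiber class [S, §7].

**Proposition 2.** *Under the hypotheses of the theorem, $b_2^+(E)=b_2^-(E)>1$, and $f'=re$ for some real number $r\ne0$.*

*Proof.* Put
$$A=p^*H^1(B),\qquad W=q^*H^1(B'),\qquad V=\{u\in H^1(E): eua=0\text{ for all }a\in A\}.$$

*Step 1: the cohomology of $E$.* The pairing $(a,a')\mapsto eaa'$ on $A$ is $\chi(F)$ times the intersection form of $B$. It is nondegenerate, so $H^1(E)=A\oplus V$. The monodromy acts trivially on $H^1(F)$, and the transgression $H^1(F)\to H^2(B)$ vanishes because $f\ne0$. Thus $V$ restricts isomorphically to $H^1(F)$.

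By Leray–Hirsch, $H^*(E)$ is a free $H^*(B)$-module on $1$, a basis of $V$, and $e$. In particular,
$$H^2(E)=P\oplus(A\otimes V),\qquad P=\mathbb Re\oplus\mathbb Rf.$$
The summands are orthogonal, by the definition of $V$ and because $fA=0$. Poincaré duality gives $P=(A\otimes V)^\perp$.

If $L\subset A$ is Lagrangian, then $\mathbb Rf\oplus(L\otimes V)$ is an isotropic subspace of half the dimension of $H^2(E)$. Hence $b_2^+=b_2^->1$, and $e^2=0$ by (1).

*Step 2: $VV\subset P$.* The space $A$ is spanned by the Poincaré duals of the mapping tori $p^{-1}(\gamma)$, where $\gamma\subset B$ is a simple closed curve. Classes in $V$ restrict to normalized classes on these mapping tori. Lemma 1 therefore gives $uvwa=0$ for all $u,v,w\in V$ and $a\in A$. So $uv\in(A\otimes V)^\perp=P$.

*Step 3: $W\subset V$.* A class in $W\cap A$ is a homomorphism $G\to\mathbb R$ vanishing on $NN'$. By (2), $W\cap A=0$.

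Let $0\ne x\in W$. Since $\dim W\ge4$ and $WW=\mathbb Rf'$, there is a class $y\in W$, linearly independent of $x$, with $xy=0$. Write $x=a+u$ and $y=a'+u'$ in $A\oplus V$. The classes $u,u'$ are linearly independent because $W\cap A=0$. Both $aa'$ and $uu'$ lie in $P$, so the $A\otimes V$ component of the equation $xy=0$ is
$$a\otimes u'-a'\otimes u=0.$$
This forces $a=0$, so $x\in V$.

*Step 4: conclusion.* By Steps 2 and 3, $f'=re+sf$ for some $r,s\in\mathbb R$. For $0\ne x\in W\subset V$ we have $f'x=0$, whereas $fx\ne0$ by Leray–Hirsch. So the nonzero class $f'$ is not a multiple of $f$, which means $r\ne0$. Finally, $0=f'^2=2rs\chi$ gives $s=0$. ∎

## 4. An inequality for two fiberings

We begin with a standard consequence of (E) and (F).

**Lemma 3.** *Let $X$ be a closed oriented 4-manifold with $b_2^+>1$ and $\pi_2X=0$. Let $K,K'$ be the canonical classes of two symplectic forms inducing its orientation. Then $|KK'|\le K^2$.*

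*Proof.* By (E), $K$ is dual to a disjoint union of connected surfaces $\Sigma_i$, symplectic for the first form. Disjointness gives $K\cdot\Sigma_i=\Sigma_i^2$. The adjunction formula for a symplectic surface then reads
$$-\chi(\Sigma_i)=K\cdot\Sigma_i+\Sigma_i^2=2\Sigma_i^2.$$
No $\Sigma_i$ is a sphere, since it has positive symplectic area and $\pi_2X=0$. Thus $\Sigma_i^2\ge0$. Applying (F) to the second form gives $|K'\cdot\Sigma_i|\le\Sigma_i^2$. Now sum over $i$. ∎

We apply this to both orientations of $E$. The device of using Seiberg–Witten theory on both orientations of a surface bundle comes from Kotschick's work on signatures [K].

**Proposition 4.** *If $b_2^+(E)=b_2^-(E)>1$, then any two fiberings of $E$ satisfy*
$$|ee'+ff'|\le2\chi.$$

*Proof.* The manifold $E$ is aspherical, and $e^2=0$ by (1). By (D) and Lemma 3,
$$|(e+f)(e'+f')|\le(e+f)^2=2\chi.$$
Now reverse the orientations of $B$ and $B'$. This reverses the orientation of $E$, negates $f$ and $f'$, and fixes $e$ and $e'$. The same argument, written in the original orientation, gives
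$$|(e-f)(e'-f')|\le-(e-f)^2=2\chi.$$
The two products on the left add up to $2(ee'+ff')$. ∎

## 5. Proof of the theorem

By Proposition 2, $f'=re$ with $r\neq0$. By (1),
$$ee'=\frac{f'e'}{r}=\frac{\chi}{r},\qquad ff'=r\,fe=r\chi.$$
Proposition 4 gives $|r+1/r|\le2$, so $r=\pm1$.

Let $d$ be the degree of $q|_F\colon F\to B'$. Evaluating $f'=re$ on $F$ gives
$$d\,\chi(B')=r\,\chi(F).\tag{3}$$
So $d\ne0$ and equality holds in (C). Hence $q_*$ is injective on $N$, that is, $N\cap N'=1$.

The normal subgroups $N$ and $N'$ therefore commute, so the conjugation map $G\to\operatorname{Out}(N)$ kills $NN'$. By (2), the monodromy group of $p$ is finite. By (B), it is trivial and $p$ is a trivial bundle. Thus $E\cong B\times F$ and $G=Z\times N$, with $Z\cong\pi_1B$.

The group $q_*Z$ centralizes the finite-index subgroup $q_*N$ of $\pi_1B'$, so it is trivial by (A). Hence $q_*\colon N\to\pi_1B'$ is surjective as well as injective. Therefore $F$ is diffeomorphic to $B'$, and $E$ is diffeomorphic to $B\times B'$. ∎

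## 6. Comparison with the original argument

Nothing in this section is needed for the proof above.

### 6.1. If multisections are granted

The argument in [S] uses its Theorem 6.2 to obtain an unbranched multisection of $q$. I do not know a published proof of that existence statement, so I have not used it. If it is granted, §4 and facts (D)–(F) can be replaced by the following lines.

A component of the multisection is a map $C\to E$ from a closed surface whose composite with $q$ is a covering. Hence $\langle f',C\rangle=\chi(C)$. The class $e$ is the Euler class of the action of $G$ on the circle at infinity of $N$ [M]. The Milnor–Wood inequality [W] thus gives $|\langle e,C\rangle|\le|\chi(C)|$. Since $f'=re$, we get $|r|\ge1$. By (3) and (C), $|r|\le1$. So $r=\pm1$, and the proof finishes as in §5.

### 6.2. Two assertions that we avoid

It is tempting to shorten the original proof while keeping its last two steps. Each uses an assertion that fails in general.

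*Fiber classes need not be primitive.* To obtain $d=1$, [S, Lemma 7.5] uses the remark after its Proposition 3.1 that fiber classes are primitive. The remark is applied to the second fibering, whose monodromy is unrestricted.

For a counterexample to the remark, let $X,Y$ be surfaces of genus 2. Choose linearly independent pairs $x_1,x_2\in H^1(X;\mathbb Z/2)$ and $y_1,y_2\in H^1(Y;\mathbb Z/2)$ with $x_1x_2\ne0$ and $y_1y_2=0$. The fourfold cover of $X\times Y$ defined by $(x_1+y_1,\,x_2+y_2)$ fibers over $X$ with connected fiber. On this cover $x_i=y_i$, so the mod 2 Poincaré dual of the fiber is $x_1x_2=y_1y_2=0$. The fiber class is therefore divisible by 2.

*Averaging over a multisection does not respect products.* Proposition 6.4(3) of [S] asserts that if the averaged pullback along a multisection kills $\alpha$, then it kills every product $\alpha\beta$. This is used to show that $F$ and $B'$ have the same genus.

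For a counterexample, let $\iota$ be a free orientation-preserving involution of a genus 3 surface $\Sigma$. The graphs of the identity and of $\iota$ form a multisection of the first projection $\Sigma\times\Sigma\to\Sigma$. Take $\iota$-anti-invariant classes $\alpha,\beta\in H^1(\Sigma)$ with $\alpha\beta\ne0$, and pull them back from the second factor. The averaged pullback kills $\alpha$ but not $\alpha\beta$.

Neither example contradicts the theorem, and the proof in §§2–5 uses neither assertion.
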